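# Frozen order percolates but does not self-average in the Viana-Bray model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation theory of frozen order assigns to the ground state of the $\pm J$ Viana-Bray spin glass, at mean degree $c$, a frozen fraction $q$ which solves $q=1-e^{-cq}I_0(cq)$. We study the exact ground states on the random graph, with no assumption about replica symmetry. We prove that the threshold $c=1$ is exact: for every $c>1$ a giant connected frozen cluster is present with probability bounded away from zero. We also prove that for every $c>1$ and $\delta>0$ the frozen fraction is less than $\delta$ with probability bounded away from zero. The frozen fraction therefore stays random in the thermodynamic limit, and no deterministic equation can give its value. The cause is a bounded family of excitations of bounded energy which together unfreeze almost every pair of spins.

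## I. Introduction

The variables which take the same value in all optimal solutions of a combinatorial problem form its backbone, and the size of the backbone is a standard order parameter in random optimization [1]. In $\pm J$ spin glasses the corresponding objects are frozen spins and rigid bonds, whose percolation on lattices has long been studied numerically [2].

Duxbury [3] treated the onset of frozen order on random graphs as a percolation process. His recursions on Bethe lattices reproduce the replica symmetric equations for K-SAT, coloring and the Viana-Bray (VB) model [4]. In the VB case they predict that a giant frozen cluster appears at mean degree $c=1$, and that the frozen fraction is the largest root $q(c)$ of the Kanter-Sompolinsky equation [5],
$$q=1-e^{-cq}I_0(cq). \tag{1}$$
Here $I_0$ is the modified Bessel function.

Much has since been proved about the energies of these models. The K-SAT threshold has been determined for large $K$ [6], and recently for all $K\ge3$ [7]. For the VB model the thermodynamic limit exists [8], interpolation gives one-sided bounds [9,10], and the Mézard-Parisi formula has now been established [11]. These results fix the energy of $N$ spins to within $o(N)$. Whether a spin is frozen depends on energy differences of one unit.

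At the heuristic level, the replica symmetric solution is known to be unstable [12,13]. Zhou [14] proposed a corrected mean field theory which includes correlations among the unfrozen spins. Krzakala and Martin [15] argued that models with discrete energies can have macroscopically different ground states. To our knowledge it has not been proved that frozen order percolates throughout $c>1$, nor has it been decided whether the frozen fraction has a deterministic limit. We settle both questions for the VB model.

Section II defines frozen clusters and states the results. Section III shows that every replica symmetric energy is strictly too low. Section IV proves percolation, and Section V proves that the frozen fraction can be arbitrarily small. Section VI is a summary.

## II. Frozen clusters on random graphs

In the graph $G$ on $N$ sites, each pair is independently a bond with probability $c/N$, and each bond has an independent uniform sign $J_{ij}=\pm1$. The energy $H_G(\sigma)$ of $\sigma\in\{\pm1\}^N$ is the number of violated bonds, meaning those with $\sigma_i\sigma_j\ne J_{ij}$. Its minimum is $E(G)$. The ratio $E(G)/N$ converges in mean to a constant $e_0(c)$, by the zero temperature limit of [8] and the usual concentration bound. We write whp for "with probability tending to one".

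A pair of sites is *frozen* if $\sigma_i\sigma_j$ is the same in all ground states. This is an equivalence relation, and fixing one spin freezes exactly the spins in its *class*. A bond is *rigid* if its ends form a frozen pair. A *frozen cluster* is a connected component of the graph of rigid bonds. A class need not be connected [16].

Let $b_NN$ be the size of the largest class, $g_NN$ the size of the largest frozen cluster, and $\phi_NN^2$ the number of ordered frozen pairs. Then $g_N\le b_N$ and $b_N^2\le\phi_N\le b_N$. Equation (1) corresponds to $b_N\to q$ and $\phi_N\to q^2$.

**Theorem 1.** *For $c\le1$, $b_N\to0$ in probability. For every $c>1$:*

*(a) There is $\gamma>0$ such that $\liminf_N\mathbb P(g_N\ge\gamma)>0$.*

*(b) For every $\delta>0$, $\liminf_N\mathbb P(b_N\le\delta)>0$.*

*(c) $\displaystyle\lim_N\int_0^c\mathbb E\phi_N(c')\,dc'=4e_0(c)>\int_0^cq(c')^2\,dc'$.*

*In particular, for $c>1$ neither $b_N$ nor $g_N$ converges in probability to a constant, even along a subsequence.*

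The case $c\le1$ is immediate, because each class lies within one component of $G$. Part (b) rests on the following property of typical samples.

**Theorem 2.** *For every $c>1$ and $\delta>0$ there is an integer $\Delta$ such that, for all large $N$, the following holds with probability at least $1-\delta$. There are $\Delta$ configurations, each of energy at most $E(G)+\Delta$, such that at most $\delta N^2$ ordered pairs $(i,j)$ have the same value of $\sigma_i\sigma_j$ in all of them.*

We use these standard properties of $G$ [17].

- The degree distribution and its moments converge to those of a Poisson law. The expected number of cycles of any fixed length is bounded.
- For all $r$ and $\eta>0$ there is $\varepsilon>0$ such that, whp, every set $S$ of at most $\varepsilon N$ sites spans at most $(1+\eta)|S|$ bonds and has at most $\eta N$ sites within distance $r$.
- Adding a fixed number of uniformly random new bonds changes the law of $G$ by $o(1)$ in total variation.

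We also use the insertion identity
$$\mathbb E\sum_{a\in G}f(G-a,a)=\lambda\,\mathbb E\sum_{a\ {\rm new}}f(G,a),\qquad \lambda=\frac{c}{2(N-c)}, \tag{2}$$
where the second sum runs over unoccupied pairs with either sign.

A new bond raises the minimum energy exactly when all ground states violate it. So if $a$ is violated in some ground state of $G$, then $E(G-a)=E(G)-1$, and the ground states of $G-a$ are those ground states of $G$ which violate $a$. Differentiating with respect to the bond probability gives the usual relation between energy and backbone,
$$\frac{d}{dc}\,\mathbb EE(G)=\frac N4\,\mathbb E\phi_N+O(1). \tag{3}$$
By Eq. (2), the expected number of bonds violated in at least one ground state is $cN\mathbb E\phi_N/4+O(1)$. There are at least $E(G)$ such bonds, so
$$\liminf_N\mathbb Eb_N\ge\liminf_N\mathbb E\phi_N\ge 4e_0(c)/c. \tag{4}$$

## III. Replica symmetric energy

Write $[x]=\max(-1,\min(1,x))$, and let $d$ be Poisson with mean $c$. A symmetric law $\rho$ on $[-1,1]$ is a *fixed point* if $[u_1+\dots+u_d]$ has law $\rho$ when the $u_j$ are independent with law $\rho$. Define
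$$W(u_1,\dots,u_d)=\tfrac12\Big(\sum_j|u_j|-\Big|\sum_ju_j\Big|\Big),$$
$$e_{RS}(\rho)=\mathbb EW(u_1,\dots,u_d)-\frac c2\,\mathbb EW(u_1,u_2).$$
Equation (1) says that the law $\rho_q$, with masses $q/2,\,1-q,\,q/2$ at $-1,0,1$, is a fixed point. In Section V we must also allow noninteger fields.

**Lemma 1.** *For $c>1$, every fixed point satisfies $e_{RS}(\rho)<e_0(c)$.*

*Proof.* As in Toninelli's argument for the Sherrington-Kirkpatrick model [18], we perturb within the one-step bound. Let $\xi_j$ be independent uniform signs, and let $\langle\cdot\rangle$ average over independent spins $\sigma_j$ with means $\tanh(\beta\xi_ju_j/2)$. Put
$$Z_s=\sum_{\sigma_0}\Big\langle e^{-\beta\sum_{j\le d}\mathbf 1(\sigma_j\ne\sigma_0)}\Big\rangle,\qquad Z_b=\big\langle e^{-\beta\mathbf 1(\sigma_1\ne\sigma_2)}\big\rangle .$$
For $0<m<1$, Theorem 3 of [10] gives
$$\frac1N\mathbb E\ln\sum_\sigma e^{-\beta H_G(\sigma)}\le\frac1m\mathbb E\ln\mathbb E_\xi Z_s^m-\frac c{2m}\mathbb E\ln\mathbb E_\xi Z_b^m+o(1).$$
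The bond signs have been absorbed into the $\xi_j$, and the $o(1)$ accounts for the Poisson multigraph used in [10].

Set $m=y/\beta$ and let $\beta\to\infty$. This yields
$$e_0(c)\ge-\frac1y\mathbb E\ln\mathbb E_\xi e^{-yW(\xi_1u_1,\dots,\xi_du_d)}+\frac c{2y}\mathbb E\ln\mathbb E_\xi e^{-yW(\xi_1u_1,\xi_2u_2)}.$$
With $f(\xi)=|\sum_{j\le d}\xi_ju_j|$, expansion at small $y$ gives
$$e_0(c)\ge e_{RS}(\rho)+\frac y8\Big(\frac c2\,\mathbb E\min(u_1^2,u_2^2)-\mathbb E\,{\rm Var}_\xi f\Big)+O(y^2). \tag{5}$$

Write $f=\sum_A\hat f_A\prod_{j\in A}\xi_j$. Since $f$ is even, only sets of even size occur. Reversing $\xi_j$ changes $f$ by $\pm2\min(|u_j|,|\sum_{i\ne j}\xi_iu_i|)$. Parseval's identity and the fixed point property therefore give
$$\mathbb E\sum_A|A|\hat f_A^2=c\,\mathbb E\min(u_1^2,u_2^2).$$
The bracket in Eq. (5) is thus $\mathbb E\sum_{A\ne\emptyset}(|A|/2-1)\hat f_A^2$, a sum of nonnegative terms.

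If $\rho\ne\delta_0$, take $w>0$ in its support. For $d=4$ and all $u_j=w$ we have $\hat f_{\{1,2,3,4\}}=-w/2$. By continuity the bracket is positive, and a small $y$ proves the lemma for this $\rho$.

To treat $\delta_0$, whose energy is zero, we compute $e_{RS}(\rho_q)$. Parametrize Eq. (1) by $x=cq$. The function $q=1-e^{-x}I_0(x)$ is strictly concave with slope one at zero, so $c=x/q$ increases from $1$ to $\infty$. We have $e_{RS}(\rho_q)=\mathbb E\min(n_+,n_-)-xq/4$, where $n_\pm$ are independent Poisson variables of mean $x/2$. The first term has derivative $\mathbb P(n_+\ne n_-)/2=q/2$. Hence $de_{RS}=(q\,dx-x\,dq)/4=q^2dc/4$, and
$$e_0(c)>e_{RS}(\rho_q)=\frac14\int_0^cq(c')^2dc'>0.\qquad\square \tag{6}$$

Equations (3) and (6) prove Theorem 1(c).

## IV. The giant frozen cluster

Equations (4) and (6) give an extensive class with positive probability. To obtain a connected cluster, we examine the samples whose largest class is nearly as large as possible.

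Suppose Theorem 1(a) fails. Then along a subsequence $g_N\to0$ in probability and $b_N$ converges in law. Let $b_*>0$ be the top of the support of the limit. Fix a large integer $r$, and then a small $\varepsilon<b_*/4$.

Call a class *large* if it has at least $(b_*-\varepsilon)N$ sites, and let $\mathcal L$ be the event that a large class exists. Then $P=\mathbb P(\mathcal L)$ stays bounded away from zero as $N\to\infty$, and whp no class exceeds $(b_*+\varepsilon)N$ sites. Since $P$ may be very small for small $\varepsilon$, we keep it as a factor in each estimate.

### *Deleting a boundary bond*

Call an oriented bond $a=(v,x)$ *bad* if:

- $v$ lies in a large class $B$ and $x\notin B$;
- in $G-a$, the class of $v$ contains a site $y\notin B$ within distance $r$ of $v$.

We claim that
$$\mathbb E\,\#\{\text{bad bonds}\}\le\eta(\varepsilon)NP+o(N), \tag{7}$$
where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$ at fixed $r$.

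A bad bond is not rigid, so the ground states of $G'=G-a$ are the ground states of $G$ which violate $a$. The class $B'$ of $v$ in $G'$ therefore contains $B$ and $x$. In particular $G'\in\mathcal L$, and the sign of $a$ is determined by $G'$, $v$ and $x$.

By Eq. (2), it suffices to fix a typical $G'\in\mathcal L$ and a site $x$ in a large class $B'$, and to show that only a small fraction of the sites $v$ give a bad bond. Atypical graphs contribute $o(N)$. We may thus assume $|B'\setminus B|\le2\varepsilon N$.

Fix a ground state $\sigma^0$ of $G'$. Call $S\subset B'$ a *droplet* if $|S|\le2\varepsilon N$ and some configuration with $H_{G'}=E(G')+1$ differs from $\sigma^0$, within $B'$, exactly on $S$. Let $D$ be the union of the droplets containing $x$. This set does not depend on $v$. If $(v,x)$ is bad, two things follow.

1. *Every droplet which contains $x$ and meets $B$ contains $v$.* Otherwise its configuration satisfies $a$ and is a ground state of $G$. It agrees with the ground state $\sigma^0$ at $v$ but not on all of $B$, which is impossible.
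2. *The site $y$ lies in $D$.* Some ground state of $G$ agrees with $\sigma^0$ on $B$ and differs from it at $y$. It is not a ground state of $G'$, so it satisfies $a$ and differs from $\sigma^0$ at $x$. It defines a droplet containing $x$ and $y$.

If $|D|\le4\varepsilon N$, the second statement puts $v$ within distance $r$ of $D$. The fraction of such sites vanishes with $\varepsilon$.

If $|D|>4\varepsilon N$, fix for each $w\in D$ a droplet $S_w$ containing $x$ and $w$. At least half of $D$ lies in $B$, so by the first statement $v$ lies in at least half of the $S_w$. As $\sum_w|S_w|\le2\varepsilon N|D|$, at most $4\varepsilon N$ sites can do so. This proves Eq. (7).

### *Small clusters*

Let $n_m$ be the expected number of frozen clusters which lie in a large class, have at most $r$ sites, and have exactly $m$ bonds to the rest of $G$. Such bonds lead out of the class, since otherwise they would be rigid. For large $N$ we have $n_0=0$, because a component of $G$ can be reversed at no cost.

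For $m\ge1$, delete one of the $m$ bonds. If it is not bad, the outer ends of the other $m-1$ remain outside the class, and the same set of sites is still a frozen cluster. Equation (2) then gives
$$n_m\le\mathbb E\,\#\{\text{bad bonds}\}+2cr\,n_{m-1}. \tag{8}$$

A cluster with at most $r$ sites and more than $m$ boundary bonds contains a site of degree greater than $m/r$. Choose $m$ so that whp such clusters cover fewer than $b_*N/8$ sites. By Eqs. (7) and (8), we can then choose $\varepsilon$ so that $r(n_0+\dots+n_m)\le b_*NP/8+o(N)$.

On $\mathcal L$, let $Z$ be the set of sites of a largest class whose clusters have more than $r$ sites. Off $\mathcal L$, put $Z=\emptyset$. We have shown
$$\mathbb E|Z|\ge b_*NP/2-o(N). \tag{9}$$

### *Branching*

We now count branch points, following Burton and Keane [19]. Call $v$ a *fork* if rigid bonds join it to three disjoint sets of $r$ other sites, each set being connected by rigid bonds.

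Take $v,x_1,x_2,x_3\in Z$ at mutual distances greater than $2r$. Add the three bonds $vx_i$, with the signs which all ground states satisfy. The set of ground states is unchanged and $v$ becomes a fork. Three applications of Eq. (2), followed by Eq. (9) and Jensen's inequality, give
$$\mathbb E\Big(\mathbf 1_{\mathcal L}\sum_{v\ \rm fork}\deg(v)^3\Big)\ge\lambda^3\big(\mathbb E|Z|^4-o(N^4)\big)\ge\Big(\frac c2\Big)^3\Big(\frac{b_*}2\Big)^4NP-o(N). \tag{10}$$

On the other hand, $g_N\to0$. For each $\eta>0$, whp every frozen cluster $C$ can be made a tree by deleting at most $\eta|C|+1$ bonds. At most $\eta N$ clusters have more than $1/\eta$ sites, and only $o(N)$ smaller ones contain a cycle. So $o(N)$ deletions turn the rigid bonds into a forest, and they destroy only $o(N)$ forks.

A forest has at most $N/r$ forks. Indeed, comparing leaves with branch points shows that a tree with $k\ge1$ forks has at least $k+2$ disjoint branches of at least $r$ sites each.

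Thus whp there are at most $2N/r$ forks. Also whp $\sum_v\deg(v)^6\le C_0N$, with $C_0$ depending only on $c$. By the Cauchy-Schwarz inequality, the left side of Eq. (10) is at most $\sqrt{2C_0/r}\,NP+o(N)$. For $r$ large in terms of $c$ and $b_*$ this is a contradiction, which proves Theorem 1(a).

## V. Melting of frozen order

We perturb the system by a slowly growing number of random terms, and record the range of effective fields which each spin can feel. The ends of this range obey a one-sided form of the replica symmetric recursion. We show that either the range is a single point, which Lemma 1 forbids, or almost every spin can take both values.

Suppose Theorem 2 fails for some $c>1$ and $\delta>0$. Then for each integer $\Delta$ there is $N\ge e^\Delta$ at which the required configurations are missing with probability greater than $\delta$. We take limits along this sequence and put $T=\sqrt\Delta$.

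### *Random probes*

A *field probe* $(v,h)$ adds $h\sigma_v/2$ to the energy. The site $v$ is uniform, and $h$ has a fixed law with $\mathbb E|h|<\infty$ which gives positive mass to each rational. A *bond probe* adds $\mathbf 1(\sigma_v\sigma_w\ne J)$, with $v,w,J$ independent and uniform.

The background $R$ is the sum of independent Poisson$(T)$ numbers of probes of each kind. For an energy function $K$, let $\nu_K$ be the law of a uniformly chosen minimizer of $K+R$, averaged over $R$. This law has two useful properties. First,
$$K'\ge K\ \text{ and }\ K'(\sigma)=K(\sigma)\quad\Longrightarrow\quad\nu_{K'}(\sigma)\ge\nu_K(\sigma). \tag{11}$$
Indeed, if $\sigma$ minimizes $K+R$, the minimizers of $K'+R$ include $\sigma$ and form a subset of those of $K+R$.

Second, for a fixed event $A$ and a random probe $y$ of either kind,
$$\mathbb E_y|\nu_{K+y}(A)-\nu_K(A)|\le T^{-1/2}. \tag{12}$$
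To see this, let $\chi(y)$ be the sign of the difference, and let $F(R)$ be the fraction of minimizers of $K+R$ lying in $A$. By the Poisson analogue of Eq. (2), $T$ times the left side equals ${\rm Cov}(F(R),\sum_{y\in R}\chi(y))$, with the sum over probes of that kind. The two variances are at most $1$ and $T$.

Let $m\to\infty$ so slowly that $M=m^2+1$ satisfies $M2^M=o(\sqrt T)$. By Eq. (12), adding up to $M$ independent probes changes the joint law of any $M$ given spins by $o(1)$ in mean total variation. The same then holds, on average, for the conditional law of some of these spins given the others.

### *Profiles*

We remove correlations by the entropy argument behind the pinning lemma and related de Finetti theorems [20]. Add $M$ independent field probes to $H_G$, sample from the resulting $\nu$, and let $s_1,\dots,s_M$ be the spins at the probed sites.

Let $\eta_k$ be the entropy of $s_{k+1}$ given $G$, these $M$ probes and $s_1,\dots,s_k$. By exchangeability $\eta_k$ is nonincreasing, and it lies in $[0,\ln2]$. So some $k\le m^2-m$ has $\eta_k-\eta_{k+m}\le(\ln2)/m$. For fixed $n$, the mean relative entropy between the conditional law of $s_{k+1},\dots,s_{k+n}$ and the product of its marginals is
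$$\sum_{j<n}(\eta_k-\eta_{k+j})\le n(\ln 2)/m\to0. \tag{13}$$

Let $X$ be the sum of the first $k$ probes and put $s=(s_1,\dots,s_k)$. Write $\mathsf P_{G+f}=\nu_{H_G+X+f}$ for any extra terms $f$, and sample $\sigma$, hence $s$, from $\mathsf P_G$. The *profile* of a site $v$ is
$$\pi^G_v(h)=\mathsf P_{G+(v,h)}(\sigma_v=1\mid s),\qquad h\in\mathbb Q,$$
with value $1/2$ if the condition has probability zero. Profiles lie in the compact metrizable space $[0,1]^{\mathbb Q}$. The profile of $-\sigma_v$ is the reflection $\pi^*(h)=1-\pi(-h)$. Let $\mu^G$ be the empirical law of the $N$ profiles.

Apply Pinsker's inequality to Eq. (13), and use Eq. (12) to add or remove probes. This gives the following statements, with errors which vanish in probability.

**(A)** Apply fixed rational fields $h_1,\dots,h_n$ at independent uniform sites $v_1,\dots,v_n$. The law of $s$ is unchanged. Given $s$, these spins are independent, and $\sigma_{v_j}=1$ with probability $\pi^G_{v_j}(h_j)$.

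**(B)** Add a bond probe to $G$. The law of $s$, the profile of an independent uniform site, and hence $\mu^G$, are unchanged.

### *The cavity step*

Let site $N$ have neighbors $v_1,\dots,v_d$, in random order, with bond signs $J_1,\dots,J_d$. Let $G^-$ be $G$ with these bonds deleted. Put $t_0=\sigma_N$ and $t_j=J_j\sigma_{v_j}$. We use three kinds of profile:

- $\pi_0$ is the profile of $t_0$ in $G$;
- $\pi_j$ is the profile of $t_j$ in $G^-$;
- $\pi'_j$ is the profile of $t_0$ in $G$ with only the $j$th bond deleted.

Statements (A) and (B) apply to these graphs, with the $v_j$ as random sites and the deleted bonds as probes. To justify this, fix $d$ and delete any of the bonds at $N$. The remaining graph, with the far ends and signs of the deleted bonds, has bounded density relative to $G$ with independent uniform sites and signs. By symmetry, $N$ itself can be treated as a uniform site. In particular, the profile of $t_j$ is asymptotically the same whether we delete all $d$ bonds or only the $j$th.

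Pass to a subsequence on which $\mu^G$, $d$, and these profiles and spins converge jointly in law. We keep the same symbols for the limits, and write $\mu$ for the limit of $\mu^G$.

**Lemma 2.** *Conditionally on $\mu$, the following hold almost surely.*

*(i) The law $\mu$ is invariant under reflection and is carried by nonincreasing profiles. The profile $\pi_0$ has law $\mu$. The degree $d$ is Poisson with mean $c$, and given $d$ the profiles $\pi_1,\dots,\pi_d$ are independent with law $\mu$.*

*(ii) For rational $h_j\in[-1,1]$,*
$$\pi_0\Big(\sum_jh_j\Big)\ge\frac12\prod_{j:\,h_j>-1}\pi_j(h_j), \tag{14}$$
*and the same holds with all profiles reflected.*

*(iii) If $t_0=1$ then $\pi_0(0)>0$, and if $t_0=-1$ then $\pi_0(0)<1$. If $t_j=1$ then $\pi_j(-t_0)>0$, and if $t_j=-1$ then $\pi_j(-t_0)<1$.*

*(iv) For bounded measurable $F$ and $\psi$ with $\psi(\pi^*,-t)=\psi(\pi,t)$,*
$$\mathbb E\sum_j\mathbf 1(t_j\ne t_0)=2e_0(c),\qquad \mathbb E\sum_j\psi(\pi_j,t_j)=\mathbb E\sum_j\psi(\pi'_j,t_0),$$
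$$\mathbb E\sum_jF(\pi_j,\pi'_j)=c\iint F\,d\mu\,d\mu .$$

*Proof.* The probability that $X$ or $R$ touches site $N$ is $o(1)$, and we neglect this event.

(i) The law of $\pi_0$ follows from exchangeability of the sites. Reversing all the $J_j$ preserves the law of $G$, reflects $\pi_0$, and leaves the profiles of the other sites in $G$ unchanged. So $\mu$ is invariant under reflection.

Monotonicity follows from Eq. (11), since for $h'<h$ we have $h'\sigma_v/2+(h-h')/2\ge h\sigma_v/2$, with equality at $\sigma_v=1$. By (B) we may sample $s$ from $\mathsf P_{G^-}$, independently of $d$, the $v_j$ and the $J_j$, and may replace $\mu^G$ by $\mu^{G^-}$. This gives the law of $d$ and the $\pi_j$.

(ii) For $|h_j|\le1$,
$$\mathbf 1(t_j\ne t_0)+h_jt_0/2\ge h_jt_j/2.$$
Equality holds if $t_0=1$ and either $t_j=1$ or $h_j=-1$. Sum over $j$ and apply Eq. (11). This compares $G$, with field $\sum_jh_j$ on $t_0$, to $G^-$, with fields $h_j$ on the $t_j$.

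In the second system $t_0$ is free, which gives the factor $1/2$, and (A) gives the product. Both systems have asymptotically the same law of $s$, so the inequality survives conditioning on $s$.

(iii) The statement about $t_0$ holds because $\pi_0(0)$ is its conditional probability of being $1$. For $t=\pm1$,
$$H_{G^-}+\sum_j\mathbf 1(t_j\ne t)+d\,\mathbf 1(t_0\ne t)\ge H_G,$$
with equality when $t_0=t$. Up to a constant, the left side puts the field $-t$ on each $t_j$. Equation (11) and (A) give
$$\mathsf P_G(t_0=t,\,t_j=1\mid s)\le\pi_j(-t)+o(1).$$
In the limit, the event $\{t_0=t,\ t_j=1,\ \pi_j(-t)<\varepsilon\}$ therefore has probability at most $\varepsilon$, for every $\varepsilon>0$. The case $t_j=-1$ is the same.

(iv) The excess $H_G(\sigma)-E(G)$ is at most the total strength of the probes, whose mean is $O(T)$. So $H_G(\sigma)/N\to e_0(c)$, and exchangeability gives the first identity. The second follows by exchanging the two ends of every bond.

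For the third, Eq. (2) represents a bond as a probe added to a copy of $G$. By (B) we may sample $s$ without that bond, and its ends then have independent profiles of law $\mu$.

These arguments apply to continuous $F$ and $\psi$, multiplied by any continuous function of $\mu^G$. The limits are equalities of finite measures, so they extend to measurable functions and hold conditionally on $\mu$. $\square$

### *The range of fields*

Fix $\mu$. For a profile $\pi$ define
$$u=\big[\sup\{h:\pi(h)>0\}\big],\qquad \ell=\big[\inf\{h:\pi(h)<1\}\big],$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Then $\ell\le u$, and by reflection $(\ell,u)$ has the same law as $(-u,-\ell)$.

In Eq. (14), take $h_j$ just below $u_j$, or $h_j=-1$ if $u_j=-1$. Together with the reflected inequality this gives
$$u_0\ge\Big[\sum_{j\le d}u_j\Big],\qquad \ell_0\le\Big[\sum_{j\le d}\ell_j\Big]. \tag{15}$$

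**Lemma 3.** *For almost every $\mu$, $\ \mu(\ell<u)>0$.*

*Proof.* Otherwise Eq. (15) gives $u_0=[\sum_ju_j]$, so the law $\rho$ of $u$ is a fixed point. By Lemma 2(iii), $t_0\sum_ju_j\ge0$, and $t_j\ne t_0$ forces $u_j=t_j$. Writing $x_+=\max(x,0)$, we obtain
$$\sum_j\big(\mathbf 1(t_j\ne t_0)+(-t_ju_j)_+\big)=\sum_j(-t_0u_j)_+=W(u_1,\dots,u_d).$$
For any values of the two spins we also have
$$\mathbf 1(t_j\ne t_0)+(-t_ju_j)_++(-t_0u'_j)_+\ge W(u_j,u'_j).$$

Put $Y=\mathbb E\sum_j(-t_ju_j)_+$. Lemma 2(iv), with $\psi=(-t(u+\ell)/2)_+$, turns these relations into
$$2e_0+Y=\mathbb EW(u_1,\dots,u_d),\qquad 2e_0+2Y\ge c\,\mathbb EW(u_1,u_2).$$
Eliminating $Y$ gives $e_0(c)\le e_{RS}(\rho)$, contrary to Lemma 1. $\square$

**Lemma 4.** *For almost every $\mu$, $\ \mu(0<\pi(0)<1)=1$.*

*Proof.* Put $S=\sum_ju_j$ and $S'=\sum_j\ell_j$, so that $S'\le S$ and $S'$ has the law of $-S$. By Lemma 3, the support of $(\ell,u)$ contains a point with $\ell<u$, and it also contains the mirror image of that point. Taking many terms near each of the two shows that
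$$\kappa=\mathbb P(S'<-1,\ S>1)>0.$$
For $0\le x<1$, Eq. (15) gives
$$\mathbb P(u>x)\ge\mathbb P(S>x),\qquad\mathbb P(u<-x)\le\mathbb P(S<-x). \tag{16}$$
The two right sides differ by $\mathbb P(S'\le x<S)\ge\kappa$.

We first show that $u\ge0$ almost surely. If not, let
$$\Lambda=\inf_{0\le x<1}\frac{\mathbb P(u>x)}{\mathbb P(u<-x)},$$
so that $1+\kappa\le\Lambda<\infty$. The positive and negative terms of $S$ form independent Poisson processes. The tail intensity of the positive terms is at least $\Lambda$ times that of the moduli of the negative terms.

We can therefore decrease or discard positive terms so that $S\ge\tilde S=\sum_i\xi_iw_i$. Here the $w_i>0$ form a Poisson process of finite nonzero intensity, and the signs $\xi_i$ are independent with $\mathbb P(\xi_i=1)=p=\Lambda/(1+\Lambda)$.

Given the $w_i$, let $f(p)$ be the probability of the increasing event $\{\tilde S>x\}$. Then $\{\tilde S<-x\}$ has probability $f(1-p)$, and $f(1/2)\le1/2$. For a nonempty increasing event on finitely many independent signs, $\ln f(p)/\ln p$ is nonincreasing in $p$ [21]. So $f(1-p)=(1-p)^\tau$ with $\tau\ge1$, and
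$$f(p)\ge p^\tau\ge\Lambda f(1-p).$$
The inequality $f(p)\ge\Lambda f(1-p)$ also holds if the event is empty.

Conditionally on a sufficiently large fixed number of terms, the law of large numbers gives $\mathbb P(\tilde S>1)-\Lambda\mathbb P(\tilde S<0)\ge1/2$. Averaging over the number of terms, we find $\kappa'>0$ such that
$$\mathbb P(\tilde S>x)\ge\Lambda\,\mathbb P(\tilde S<-x)+\kappa'\qquad\text{for all }0\le x<1.$$
With Eq. (16) this gives $\Lambda\ge\Lambda+\kappa'$, a contradiction. Thus $u\ge0$, and by symmetry $\ell\le0$.

Now put $w=\mu(\ell<0<u)$ and $z=\mu(\pi(0)\in\{0,1\})$. These two events are disjoint, and $w\ge\kappa$ by Eq. (15). If some neighbor has $\ell_j<0<u_j$, then $\ell_0<0<u_0$. Hence
$$w\ge1-e^{-cw}>cw\,e^{-cw},$$
so $ce^{-cw}<1$. If every neighbor has $0<\pi_j(0)<1$, then $0<\pi_0(0)<1$ by Eq. (14). Therefore
$$z\le e^{-cw}(1-e^{-cz})\le ce^{-cw}z,$$
which forces $z=0$. $\square$

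### *Excitations of bounded energy*

Given $G$, $X$ and $s$, draw a fixed number $n$ of independent configurations from $\mathsf P_G(\cdot\mid s)$. By (A), the expected fraction of pairs with the same product in all of them tends to $\mathbb E(p^n+(1-p)^n)$. Here
$$p=\pi(0)\tilde\pi(0)+(1-\pi(0))(1-\tilde\pi(0)),$$
with $\pi$ and $\tilde\pi$ drawn independently from $\mu$. Lemma 4 gives $0<p<1$ almost surely, so the limit is less than $\delta^2/2$ for large $n$.

Each configuration has mean excess energy $O(T)=o(\Delta)$. By Markov's inequality, these configurations, repeated to make up $\Delta$ of them, have the property in Theorem 2 with probability at least $1-\delta/2-o(1)$. This contradicts the choice of the sequence and proves Theorem 2.

### *From excitations to ground states*

Fix $0<\delta<1$ and apply Theorem 2 with $\delta^2/2$. With probability at least $1/2$ it supplies configurations $\tau^1,\dots,\tau^\Delta$. Add uniformly random new bonds to $G$ one at a time. Call a new bond *useful* if it is violated by every current ground state and satisfied by at least one $\tau^i$.

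As long as the largest class exceeds $\delta N$, more than $\delta^2N^2/2$ ordered pairs are frozen and have a product which varies among the $\tau^i$. For large $N$, the next bond is then useful with probability at least $\delta^2/5$.

However, the first $L=\Delta^2+1$ bonds cannot all be useful. They would raise the minimum energy to $E(G)+L$. Yet some $\tau^i$ would satisfy at least $\Delta+1$ of them, and so have energy at most $E(G)+L-1$.

Consequently, with probability at least $\frac12(\delta^2/5)^L-o(1)$, one of the first $L$ graphs in this sequence has $b_N\le\delta$. Each of these graphs is within $o(1)$ of $G$ in total variation. Hence
$$\liminf_N\mathbb P(b_N\le\delta)\ge\frac1{2L}\Big(\frac{\delta^2}5\Big)^L>0,$$
which is Theorem 1(b).

## VI. Summary

In the exact ground states of the VB model, a giant connected frozen cluster has nonvanishing probability precisely when $c>1$. This confirms the threshold predicted in [3]. The size of the frozen component is not given by Eq. (1) at any $c>1$, nor by any corrected deterministic equation: every limit law of the frozen fraction is nondegenerate and has zero in its support. After averaging over samples and integrating over $c$, Eq. (1) strictly underestimates the number of frozen pairs.

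The nearly unfrozen samples become rare at large $c$. A union bound over configurations gives $e_0(c)\ge c/4-\frac12\sqrt{c\ln2}$, so Eq. (4) implies $\liminf_N\mathbb Eb_N\ge1-2\sqrt{(\ln2)/c}$.

We have not identified the limit law, or decided whether it has an atom at zero. Our proofs use the two-state spins and symmetric couplings of the VB model, and we make no claim here about coloring or K-SAT.

## References

[1] R. Monasson, R. Zecchina, S. Kirkpatrick, B. Selman and L. Troyansky, Nature **400**, 133 (1999).

[2] F. Barahona, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A **15**, 673 (1982); F. Romá *et al.*, arXiv:1008.1249.

[3] P. M. Duxbury, *Percolation of frozen order in glassy combinatorial problems*, arXiv:cond-mat/0308211.

[4] L. Viana and A. J. Bray, J. Phys. C **18**, 3037 (1985).

[5] I. Kanter and H. Sompolinsky, Phys. Rev. Lett. **58**, 164 (1987).

[6] J. Ding, A. Sly and N. Sun, Ann. Math. **196**, 1 (2022).

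[7] D. Achlioptas and F. Vorobyev, arXiv:2612.21251.

[8] F. Guerra and F. L. Toninelli, J. Stat. Phys. **115**, 531 (2004).

[9] S. Franz and M. Leone, J. Stat. Phys. **111**, 535 (2003).

[10] D. Panchenko and M. Talagrand, Probab. Theory Relat. Fields **130**, 319 (2004), arXiv:math/0405357.

[11] OpenAI, *The Mézard-Parisi formula for diluted spin glasses*, preprint (2026), github.com/openai/math; D. Panchenko, arXiv:2610.39545.

[12] P. Mottishaw and C. De Dominicis, J. Phys. A **20**, L375 (1987).

[13] M. Mézard and G. Parisi, J. Stat. Phys. **111**, 1 (2003).

[14] H. Zhou, New J. Phys. **7**, 123 (2005), arXiv:cond-mat/0411079.

[15] F. Krzakala and O. C. Martin, Europhys. Lett. **53**, 749 (2001).

[16] C. K. Thomas, D. A. Huse and A. A. Middleton, arXiv:1103.1946.

[17] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs* (Wiley, 2000).

[18] F. L. Toninelli, Europhys. Lett. **60**, 764 (2002).

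[19] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[20] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); P. Raghavendra and N. Tan, Proc. SODA (2012); F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017); A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborová, Adv. Math. **333**, 694 (2018).

[21] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Sec. 2.5.
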